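# Temporal graph realization from fastest paths: sharp hardness and a polynomial kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a matrix $D$ and a period $\Delta$, the problem Simple TGR asks for a $\Delta$-periodic temporal graph, with one label per edge and period, whose fastest paths have the durations listed in $D$. Klobas, Mertzios, Molter and Spirakis proved that it is fixed-parameter tractable for the feedback edge number $k$ of the underlying graph and W[1]-hard for the feedback vertex number. We strengthen both statements. We solve the problem in time $2^{O(k\log k)}+|I|^{O(1)}$, where $|I|$ is the input size, and give a polynomial kernel for $k$. We show NP-hardness for feedback vertex number one and treewidth two, which are the exact thresholds, and also for vertex cover number seven. Finally, we reduce 3-SAT with $m$ clauses to instances with $k=O(m/\log m)$. Thus a running time single-exponential in $k$ would solve 3-SAT in time $2^{O(m/\log m)}$, and under the Satisfiability Hypothesis our exponent is optimal up to a factor $k^{o(1)}$.

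## 1 Introduction

A graph realization problem asks for a network that agrees with prescribed data. For the distances of an unweighted static graph this is easy, because the entries equal to one determine the graph [11]. Klobas, Mertzios, Molter and Spirakis [12] posed the corresponding question for networks that follow a periodic timetable. There the graph is again determined, but the timetable has to be found.

Let $G=(V,E)$ be a graph and $\lambda:E\to\{1,\dots,\Delta\}$ a labeling. An edge $e$ is *active* at all times congruent to $\lambda(e)$ modulo $\Delta$. A *temporal path* traverses the edges of a path at strictly increasing times $t_1<\dots<t_q$ at which they are active. Its *duration* is $t_q-t_1+1$. We write $d(u,v)$ for the least duration of a temporal path from $u$ to $v$.

> **Simple Periodic Temporal Graph Realization (Simple TGR)**
> **Input:** An $n\times n$ integer matrix $D$ with zero diagonal and a positive integer $\Delta$.
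> **Question:** Are there a graph on the index set of $D$ and a labeling with $d(u,v)=D(u,v)$ for all $u\ne v$?

The pairs with $D(u,v)=1$ form the *underlying graph* $G$. A labeling of $G$ that solves the instance is a *realization*. The problem is polynomial-time solvable on trees [12]. The main result of [12] is that it is in FPT for the feedback edge number $k$ of $G$ and W[1]-hard for the feedback vertex number. The algorithm there makes $k^{O(k^5)}$ guesses and solves an integer linear program for each.

**Our contribution.** We first show that one feedback vertex already makes the problem NP-hard (Theorem 1). The instances have treewidth two, so for both parameters the case of trees cannot be extended at all, unless P = NP. The problem is also NP-hard when the vertex cover number is at most seven and all entries of $D$ are at most three (Theorem 6).

For the feedback edge number we obtain the running time $2^{O(k\log k)}+|I|^{O(1)}$ and a polynomial kernel (Theorem 11). The algorithm does not guess fastest paths. It compresses the instance to $O(k^2)$ conditions on $O(k)$ labels and guesses the order of these labels. It then finds a solution among the spanning trees of a system of difference constraints.

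We also explain the logarithm in the exponent. An instance with $k$ edges can express a 3-SAT formula with $\Omega(k\log k)$ clauses, up to a small overhead (Theorem 7). Under the Exponential Time Hypothesis (ETH) this would make our algorithm optimal. Two recent preprints [4, 16] announce refutations of ETH, so we state the reduction unconditionally. As a consequence, the Satisfiability Hypothesis of Stearns and Hunt [19] (see also [15]) excludes every exponent $O(k^{1-\varepsilon})$. We do not prove that the factor $\log k$ is necessary.

**Related work.** The strongest previous hardness result for structural parameters is due to Cauvi, Morawietz and Viennot [3]. They proved W[1]-hardness for the vertex cover number plus the largest entry of $D$, which leaves room for a polynomial algorithm for each fixed value. Erlebach, Morawietz and Wolf [7] allow several labels per edge and give an FPT algorithm for the vertex cover number plus $\Delta$. Other variants prescribe upper bounds on the durations [14] or only the reachability relation [6]. We know of no earlier improvement of the algorithm of [12], and of no earlier kernel for the feedback edge number.

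Several ingredients come from earlier work. From [12] we take travel delays, the decomposition into segments and attached trees, the round-trip argument behind Lemma 13, the observation in Lemma 14, and the idea of grouping the tree edges at a vertex. Masking irrelevant vertex pairs by fast auxiliary routes is also the purpose of their connector gadgets.

Theorem 7 is in the tradition of slightly superexponential lower bounds [13]. It guesses multiplicities, as do Cygan et al. [5], and stores information in large numbers, as does Socała [18]. It uses the dense graphs with large induced matchings of Alon, Moitra and Sudakov [1]. Induced matchings prevent interference in a similar way in shared channels [1, 2] and in coded caching [17]. The kernel shrinks numbers with a theorem of Frank and Tardos [9], following [8].

**Preliminaries and notation.** We write $[a,b]$ for an interval of integers and $[a]=[1,a]$. Labels are read modulo $\Delta$, and times range over $\mathbb Z$. Adding a constant to all labels changes no duration. A temporal walk contains a temporal path with the same ends and no larger duration, so $d(u,v)$ is also a minimum over walks.

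For edges $e,f$ that share a vertex, the *delay* $\tau(e,f)$ is the number in $[\Delta]$ congruent to $\lambda(f)-\lambda(e)$. Thus $\tau(e,f)+\tau(f,e)\ge\Delta$. The least duration along a given walk is one plus the sum of the delays between its consecutive edges.

**Organization of the paper.** Section 2 contains the three reductions, Section 3 the algorithm and the kernel, and Section 4 some open problems.

## 2 Hardness results for Simple TGR

### 2.1 NP-hardness for feedback vertex number one

**Theorem 1.** *Simple TGR is NP-hard even if $\Delta$ is polynomial in $n$ and the underlying graph has a vertex whose removal leaves a forest in which every tree has at most 76 vertices.*

We pass through two auxiliary problems, which we use again in Section 2.3.

> **Ordering**
> **Input:** A multiset of $K\ge1$ non-negative integers and a list of *demands* $(J,b)$, where $J\subseteq[K]$ is a non-empty interval and $b\ge0$.
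> **Question:** Can the numbers be arranged as $\ell_1,\dots,\ell_K$ so that $\sum_{j\in J}\ell_j\ge b$ for every demand?

> **Spacing**
> **Input:** A set $U$ of *jobs*, an integer $W\ge1$, a graph $X$ on $U$ of maximum degree at most three, and $w:U\times U\to[W+1]$ with $w(u,v)=w(u,u)$ whenever $uv\notin E(X)$.
> **Question:** Is there $x:U\to[0,W]$ such that $x(v)-x(u)\ge w(u,v)$ for all distinct $u,v$ with $x(u)\le x(v)$?

**Lemma 2.** *An Ordering instance with $K$ numbers of sum $\Sigma$ and $r$ demands reduces in polynomial time to a Spacing instance with $O(K+r)$ jobs and $W=O((K+r)(\Sigma+1))$.*

*Proof.* We may assume $b\le\Sigma$ for every demand, since otherwise the answer is no. Add the demand $([K],\Sigma)$ and put $M=\Sigma+1$. Each number $\ell$ becomes a job $u$, called an *item*, with $w(u,u)=M+\ell$.

The other jobs are *markers* $u$ with $w(u,u)=1$. They are divided into non-empty *runs* $0,\dots,K$. Each demand $([i+1,j],b)$ owns one marker in run $i$ and one in run $j$, and no marker is owned twice. List the markers run by run as $m_1,\dots,m_R$. For $m_t$ in run $j$ let $\nu_t=t-1+jM$, and put $W=\nu_R+\Sigma$.

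The graph $X$ joins consecutive markers, and it joins the two markers of each demand. For an edge $m_tm_{t'}$ with $t<t'$ set
$$w(m_t,m_{t'})=\nu_{t'}-\nu_t+b,\qquad w(m_{t'},m_t)=W+1,$$
where $b$ is the bound of the demand that owns both markers, or $0$ if there is none.

$(\Rightarrow)$: Given a valid arrangement, place each $m_t$ of run $j$ at $\nu_t+\ell_1+\dots+\ell_j$. Place the item of $\ell_j$ one step after run $j-1$. All constraints hold.

$(\Leftarrow)$: In a solution $x$ the markers appear in their listed order, and $\delta_t=x(m_t)-\nu_t$ is non-decreasing with values in $[0,\Sigma]$. The added demand forces $\delta_1=0$ and $\delta_R=\Sigma$. Hence $x(m_1)=0$ and $x(m_R)=W$, so every item lies between two consecutive markers.

Consecutive markers are at most $M$ apart within a run, and at most $2M$ apart across runs. One item needs distance at least $M+1$, and two items need at least $2M+1$. So exactly one item, say that of $\ell_j$, lies between runs $j-1$ and $j$, and $\delta$ grows by at least $\ell_j$ there. The total growth is $\Sigma$. Therefore $\delta_t=\ell_1+\dots+\ell_j$ throughout run $j$, and every demand is met. ∎

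**Lemma 3.** *A Spacing instance with $N$ jobs reduces in polynomial time to a Simple TGR instance with $O(N)$ vertices and edges and $\Delta=O(N^2W)$. Its underlying graph has a vertex $c$ such that $G-c$ is a forest whose trees have at most 76 vertices.*

*Proof.* The time of a job will be the label of an edge at $c$. All other edges have intended labels. They provide routes that realize $D$ without revealing the times of the jobs.

**Hubs.** Let $U=[N]$. A *hub* consists of a set of *senders* $u\in U$, each with a position $\varphi(u)\in[N+1]$ and a length $\omega(u)$, and a set of *receivers* $v\in U$, each with a position $\psi(v)\in[N+1]$. It *serves* the pair $(u,v)$ of a sender and a receiver if $\varphi(u)<\psi(v)$. We construct hubs $1,\dots,H$ such that

$(\ast)$ every $(u,v)\in U\times U$ is served by some hub, and $\omega(u)=w(u,v)$ in every hub that serves it.

For each ordered pair $(u,v)$ adjacent in $X$, take a hub with the single sender $u$ and the single receiver $v$, where $\varphi(u)=1$, $\psi(v)=2$ and $\omega(u)=w(u,v)$.

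Next, color $U$ greedily with seven colors so that the neighbors of any job have distinct colors. Fix a color, and let $e(u)$ be the neighbor of $u$ of that color, or $0$ if there is none. Take two hubs in which all jobs are senders, with $\omega(u)=w(u,u)$, and the jobs of that color are the receivers. In the first, $\varphi(u)=e(u)+1$ and $\psi(v)=v+1$. In the second, $\varphi(u)=N+1-e(u)$ and $\psi(v)=N+1-v$. Together they serve a receiver $v$ from $u$ exactly if $v\ne e(u)$. This proves $(\ast)$, with $H\le3N+14$.

**The graph.** Put
$$\Lambda=N+2,\quad \sigma=N+20,\quad W'=\sigma W+1,\quad L=\sigma(W+2),\quad T_h=4hL,\quad \Delta=4(H+1)L.$$
Create a vertex $c$ and, for each job $u$, two *terminals* $(u,0)$ and $(u,1)$ adjacent to $c$. These edges are *free*, and all other edges are *fixed*. To *attach* a vertex to $y$ with labels $(\alpha,\beta)$ means to add a new vertex $z$, an edge $yz$ with label $\alpha$, and an edge $zc$ with label $\beta$. We add the following vertices.

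- To every terminal attach an *entry relay* with labels $(-9,-10)$.
- To every terminal and every entry relay attach an *exit relay* with labels $(W'+9,W'+10)$.
- If $u$ is a sender of hub $h$, attach to $(u,i)$ an *out-relay* with labels $(T_h+\Lambda-\sigma\omega(u)+i,\ T_h+\varphi(u))$.
- If $u$ is a receiver of hub $h$, attach to $(u,i)$ an *in-relay* with labels $(T_h+\Lambda+i,\ T_h+\psi(u))$.
- To every relay of these four kinds attach an *early guard* with labels $(-12,-11)$ and a *late guard* with labels $(W'+12,W'+11)$.
- For $h\in[0,H]$ add two *probes*, adjacent only to $c$, with labels $\pi_h=T_h+2L$ and $\pi_h+1$.

Every tree of $G-c$ is either a probe or consists of one terminal, at most $25$ relays and at most $50$ guards.

A labeling is *regular* if the fixed edges have the labels above and the free edges have labels in $[0,W']$. We call this interval, and its translates by multiples of $\Delta$, the *windows*. No fixed edge is active in $[-8,W'+8]$.

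**Claim 4.** *If $y,y'$ are not both terminals, then $d(y,y')$ is the same for all regular labelings.*

*Proof.* As $c$ is adjacent to all other vertices, assume $y,y'\neq c$. Call a temporal walk *stable* if its first and last edges are fixed and it uses at most one free edge in each window. Such a walk exists, with the same duration, under every regular labeling. It thus suffices to replace each unstable temporal path $P$ from $y$ to $y'$ by a stable walk that is at least as fast. In each case we translate time so that the window concerned is $[0,W']$.

*Case 1: the first edge is free.* Then $y'$ is not a terminal, and $P$ starts by time $W'$ and ends at time $W'+9$ or later. Go instead from $y$ through its exit relay to $c$, at times $W'+9$ and $W'+10$. If $y'$ is a late guard or a relay, we reach it by time $W'+12$, in the second case through its late guard. The duration is then at most $4$. If $y'$ is an early guard or a probe, use the edge $cy'$. This walk starts at least $9$ steps later than $P$ and ends at most one step later.

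*Case 2: the last edge is free.* Then $P$ starts by time $-9$ and ends at time $0$ or later. End instead with the path from $c$ through the entry relay of $y'$, at times $-10$ and $-9$. If $y$ is an early guard or a relay, we reach $c$ at time $-11$ with total duration at most $4$. If $y$ is a late guard or a probe, start with the edge $yc$. This walk starts at most one step earlier than $P$ and ends at least $9$ steps earlier.

*Case 3: the first and last edges are fixed.* Then $P$ contains a subpath $z,t,c,t'$, where $z$ is a relay and the free edges $tc$ and $ct'$ are used in the same window. If $P$ is at $z$ before time $-12$, go from $z$ to $c$ through the early guard of $z$. Otherwise $z$ is the entry relay of $t$, and $P$ starts at $z$ or at its early guard. If it starts at the guard, go directly to $c$ at time $-11$. Each of these changes leaves only one free edge and does not make the start earlier. If $P$ starts at $z$, the argument of Case 1 applies, because $z$ has an exit relay and $y'$ is not a terminal. ◁

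The *direct path* between two terminals consists of their two free edges.

**Claim 5.** *Under a regular labeling, the least duration of a non-direct temporal path from $(u,i)$ to a different terminal $(v,j)$ is $\sigma w(u,v)+j-i+1$.*

*Proof.* A hub that serves $(u,v)$ gives a path of this duration, which is at most $L$. Apart from the probe edges, edges are active only in the intervals $[T_h-L,T_h+L]$ with $h\in[0,H]$ and their translates. So a path between terminals of duration at most $L$ stays within one such interval. It also passes through $c$.

If $h\ge1$, the path consists of the two edges of an out-relay and the two edges of an in-relay of hub $h$. This hub then serves $(u,v)$, and $(\ast)$ gives the stated duration. If $h=0$, the edges at terminals are active only in $[-9,W'+9]$. The only edges at $c$ active in this range are free, so the path is direct. ◁

**Duration matrix $D$.** For pairs that are not both terminals, take the value of Claim 4. Put $D((u,0),(u,1))=2$. For every other ordered pair of terminals take the value of Claim 5. The underlying graph of $D$ is $G$.

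$(\Rightarrow)$: Let $x$ solve the Spacing instance, and give the free edge of $(u,i)$ the label $\sigma x(u)+i$. The direct path from $(u,0)$ to $(u,1)$ has duration $2$. If $x(u)<x(v)$, the direct path from $(u,i)$ to $(v,j)$ has duration $\sigma(x(v)-x(u))+j-i+1$, which is at least the prescribed value. All other direct paths have duration at least $\Delta-W'>L$. By Claims 4 and 5 this labeling realizes $D$.

$(\Leftarrow)$: Consider any realization. The entries between probes determine the differences of their labels. After a shift, the probes therefore have their intended labels.

Put $\alpha_0=W'+9$ and $\alpha_h=T_h$ for $h\ge1$. Put $\beta_H=\Delta-10$ and $\beta_h=T_{h+1}$ for $h<H$. Under a regular labeling the following two statements hold.

- A path that leaves a probe at time $\pi_h$ reaches no terminal by time $\beta_h$. For $h<H$ it cannot leave $c$ towards a terminal by then. For $h=H$ no edge at a terminal is active in $[\pi_H,\Delta-10]$.
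- A path that reaches a probe at time $\pi_h+1$ cannot have left a terminal after time $\alpha_h$. For $h=0$ no edge at a terminal is active in between. For $h\ge1$ the path enters $c$ before time $T_h+\Lambda$, and no edge at a terminal is active strictly between $T_h$ and $T_h+\Lambda$.

So in our realization no free edge has a label in $[\pi_h+1,\beta_h]$ or in $[\alpha_h+1,\pi_h]$. Otherwise the two-edge path between its terminal and one of these probes would be faster than $D$ allows. These intervals cover $[W'+10,\Delta-10]$. Hence the free edge of $(u,0)$ has a label $\xi_u\in[-9,W'+9]$.

The only common neighbor of $(u,0)$ and $(u,1)$ is $c$. So the free edge of $(u,1)$ has label $\xi_u+1$. If $u\ne v$ and $\xi_u\le\xi_v$, the direct path from $(u,0)$ to $(v,1)$ has duration $\xi_v-\xi_u+2$. Thus $\xi_v-\xi_u\ge\sigma w(u,v)$. It follows that $x(u)=\lfloor(\xi_u+9)/\sigma\rfloor$ lies in $[0,W]$ and solves the Spacing instance. ∎

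*Proof of Theorem 1.* The problem 3-Partition asks whether $3q$ numbers of sum $qB$ can be split into triples of sum $B$. It is NP-hard for polynomially bounded numbers [10]. It is the Ordering instance with demands $([3j-2,3j],B)$ for $j\in[q]$. Apply Lemmas 2 and 3. ∎

### 2.2 NP-hardness for constant vertex cover number

**Theorem 6.** *Simple TGR is NP-hard even if the underlying graph has a vertex cover of size seven and all entries of $D$ are at most three.*

*Proof.* We reduce from 3-Coloring [10] on a graph $Q$, which we may assume has minimum degree at least two. Let
$$A=V(Q)\cup\{a_i,a_i':i\in[3]\},\qquad B=E(Q)\cup\{b,b'\}.$$
The following pairs in $A\times B$ are *arcs*: $(v,e)$ for $v\in e\in E(Q)$; $(v,b)$ and $(v,b')$ for $v\in V(Q)$; and $(a_i,b)$ and $(a_i',b')$ for $i\in[3]$.

The graph $G$ consists of the independent set $A\cup B$ and a clique $C=\{f_1,f_2,f_3,s_A,r_A,s_B,r_B\}$. Join $s_A,r_A$ to all of $A$, and $s_B,r_B$ to all of $B$. Join $f_i$ to $a_i$, $a_i'$ and all of $V(Q)\cup B$. For a non-adjacent ordered pair, the entry of $D$ is $2$ if the pair is an arc or has a vertex in $C$, and $3$ otherwise. Put $\Delta=3(|V(Q)|+|E(Q)|+3)$.

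$(\Rightarrow)$: Take a realization. Say that $f_i$ *covers* $(x,y)\in A\times B$ if $\tau(xf_i,f_iy)=1$. Only arcs are covered. Every arc is covered, since the $f_i$ are the only common neighbors of $A$ and $B$.

The arc $(a_i,b)$ must be covered by $f_i$, and it is the only arc leaving $a_i$. So no other vertex of $B$ has the same label at $f_i$ as $b$. The same holds for $b'$. Hence, for $v\in V(Q)$, the arcs $(v,b)$ and $(v,b')$ are covered by two different vertices $f_i$, and the third one covers all arcs $(v,e)$. Color $v$ with the index of that third vertex.

If adjacent vertices $v,v'$ both had color $i$, they would have equal labels at $f_i$. Then $f_i$ would cover $(v',e')$ for an edge $e'\ne vv'$ at $v$. This pair is not an arc, a contradiction.

$(\Leftarrow)$: Take a proper coloring, with colors read modulo $3$. Give label $1$ to the edges from $A\cup B$ to $s_A,s_B$, label $2$ to the edges inside $C$, and label $3$ to the edges from $A\cup B$ to $r_A,r_B$. This realizes all entries that involve $C$, and gives a path of duration $3$ between any two vertices of $A\cup B$.

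Partition the neighbors of $f_i$ in $A\cup B$ into the following groups:

- $a_i$, $b$ and the vertices of color $i+1$;
- $a_i'$, $b'$ and the vertices of color $i+2$;
- each vertex of color $i$ together with its edges;
- each remaining edge of $Q$ by itself.

The edges from $f_i$ to the $g$-th group get label $3g$ if they end in $A$, and $3g+1$ if they end in $B$. Then the pairs in $A\cup B$ with duration $2$ are exactly the arcs. ∎

### 2.3 A lower bound for the feedback edge number

**Theorem 7.** *Given a 3-CNF formula with $m$ clauses, one can compute in time $2^{O(m^{0.998})}$ a list of Simple TGR instances that contains a yes-instance if and only if the formula is satisfiable. Each instance has $O(m/\log m)$ vertices and edges, feedback vertex number one, and $\Delta\le2^{O(m^{7/8})}$.*

We use the Satisfiability Hypothesis in the following form: for no $\varepsilon>0$ can 3-SAT with $m$ clauses be solved in time $2^{O(m^{1-\varepsilon})}$. The next statement is immediate from Theorem 7.

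**Corollary 8.** *If Simple TGR can be solved in time $2^{g(k)}(n+\Delta)^{O(1)}$ with $g$ non-decreasing, then 3-SAT can be solved in time $2^{g(O(m/\log m))+O(m^{0.998})}$. In particular:*

- *$g(k)=O(k^{1-\varepsilon})$ contradicts the Satisfiability Hypothesis;*
- *$g(k)=O(k)$ gives time $2^{O(m/\log m)}$ for 3-SAT;*
- *$g(k)=o(k\log k)$ gives time $2^{o(m)}$ for 3-SAT.*

We need a weak form of a result of Alon, Moitra and Sudakov [1]. The proof below is a simple variant of their coding construction.

**Lemma 9.** *For all large $p$ one can construct, in time $2^{O(p)}$, a bipartite graph with $2^p$ vertices on each side and at least $4^p/3$ edges, together with a partition of its edges into at most $2^{1.97p}$ induced matchings.*

*Proof.* Both sides are $\{0,1\}^p$. Join $x$ to $y$ if their Hamming distance is between $0.5p$ and $0.6p$. This holds for a fraction at least $1/2-o(1)$ of all pairs.

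Group the edges $(x,y)$ by $z=x\oplus y$ and by the restriction of $x$ to the zeros of $z$. There are at most $2^{1.5p}$ groups. Color each group greedily so that left ends at distance at most $0.1p$ get different colors. A Hamming ball of radius $0.1p$ has at most $2^{0.47p}$ points, so this many colors suffice.

Let $(x,x\oplus z)$ and $(x',x'\oplus z)$ be distinct edges with the same group and color. The distance from $x$ to $x'\oplus z$ is $|z|-|x\oplus x'|<0.5p$, so these vertices are not adjacent. Hence each color class of each group is an induced matching. ∎

*Proof of Theorem 7.* Assume that $m$ is large. We construct Ordering instances in which one position encodes $\Omega(\log m)$ bits. Which numbers occur in a solution depends on the satisfying assignment, so we must guess their multiplicities. The induced matchings let many positions share one table of numbers, which makes this guess cheap.

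**Equations.** Introduce one bit for each literal occurrence and two further bits for each clause, so $N=5m$ bits in total. For each clause, require that its five bits sum to $3$. For consecutive occurrences $y,y'$ of a variable, require $y+(1-y')=1$ if they have the same sign, and $y+y'=1$ otherwise. This system is solvable exactly if the formula is satisfiable. It has at most $N$ equations. Each equation has at most five terms with values in $\{0,1\}$, and each bit occurs in at most three equations.

**Chunks.** Put $p=\lfloor(\log_2N)/8\rfloor$ and $\gamma=\lfloor p/100\rfloor$. Let $\Gamma$ be the graph of Lemma 9. It has $P$ edges, where $4^p/3\le P\le N^{1/4}$. Let $M(e)$ be the matching that contains the edge $e$. Call the left vertices *rounds*, and identify the right vertices with $[0,2^p-1]$.

Distribute the equations among the edges of $\Gamma$, at most $\rho=\lceil N/P\rceil$ to each. Group the bits according to the set of edges in whose equations they occur. Cut each group into *chunks* of $\gamma$ bits, padding the last one. The *value* of a chunk is a number in $[0,2^\gamma-1]$.

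The equations of an edge involve at most $P^2$ groups, and hence at most $s=\lceil5\rho/\gamma\rceil+P^2$ chunks. Add private dummy chunks so that each edge $e$ has exactly $s$ chunks. Denote their values by $x_{e,1},\dots,x_{e,s}$. Multiply the $i$-th equation of $e$ by $8^{i-1}$, add these equations, and collect the terms by chunk. This gives one equivalent equation
$$\sum_{j=1}^sf_{e,j}(x_{e,j})=t_e. \tag{1}$$
Here the functions $f_{e,j}$ are non-negative, and both sides are less than $8^\rho$ for all arguments.

**Shared tables.** Put $s'=\lceil(3\rho+p)/\gamma\rceil$ and $B=2^{\gamma s'}\ge2^p8^\rho$. For a matching $M$ and $j\in[s]$ define
$$F_{M,j}(x)=\sum_{e=(r,q)\in M}f_{e,j}(x)\,B^q.$$
For a round $r$ with neighborhood $\Gamma(r)$ define
$$Y_r=\sum_{q\in\Gamma(r)}t_{(r,q)}B^q+\sum_{q\notin\Gamma(r)}(B-1)B^q.$$

**Claim 10.** *Values $x_{e,j}$ satisfy (1) for all edges $e$ at $r$ if and only if there are $y_{q,j}\in[0,2^\gamma-1]$ with*
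$$\sum_{e\ni r}\sum_{j=1}^sF_{M(e),j}(x_{e,j})+\sum_{q\notin\Gamma(r)}\sum_{j=1}^{s'}y_{q,j}2^{\gamma(j-1)}B^q=Y_r. \tag{2}$$

*Proof.* Each of the at most $2^p$ edges at $r$ contributes less than $8^\rho$ to the coefficient of $B^q$ in the first sum. So these coefficients are its digits in base $B$.

Let $q\in\Gamma(r)$. If an edge $e=(r,q')$ with $q'\ne q$ contributed to digit $q$, then $M(e)$ would also cover $q$. The edge $(r,q)$ would then join two edges of an induced matching, which is impossible. So digit $q$ is the left side of (1) for the edge $(r,q)$.

The second sum has arbitrary digits outside $\Gamma(r)$ and zeros in $\Gamma(r)$. If (2) holds, then no carry occurs, by induction from the lowest digit. Indeed, two digits whose sum is $B-1$ modulo $B$ have sum exactly $B-1$. Both directions follow. ◁

**Positions.** The rounds occupy consecutive blocks of positions. The block of $r$ has, for every $e\ni r$ and $j\in[s]$, a *data position* followed immediately by a *cancel position*. It also has a *filler position* for every $q\notin\Gamma(r)$ and $j\in[s']$. Since $s'=O(s)$ and $s=O(N/(4^p\gamma))$, the number of positions is $K=O(N/\log N)$.

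A chunk has at most three data positions. Flag the earliest as *first* and the latest as *last*. Each position has a *type*, and a *card* is a type together with a value $x\in[0,2^\gamma-1]$. Each card has a tag and a payload:

| position | type | tag | payload |
|---|---|---|---|
| data $(e,j)$ | $M(e)$, $j$ and the flags | $x$ | $F_{M(e),j}(x)$ |
| cancel | one common type | $-x$ | $0$ |
| filler $(q,j)$ | $(q,j)$ | $0$ | $x\,2^{\gamma(j-1)}B^q$ |

Number the types $1,2,\dots$, and put $A=KB^{2^p}$ and $A'=2^{\gamma+1}A$. A card of type $\theta$ stands for the positive number $\theta A'+\text{tag}\cdot A+\text{payload}$. Any $K$ cards have total payload less than $A$.

**Decks.** A *deck* is a multiset of $K$ cards with the following properties.

(a) Each type has as many cards as positions.

(b) The tags sum to zero.

(c) The cards flagged first and the cards flagged last have the same total value.

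(d) The payloads sum to $\sum_rY_r$.

There are $O(2^{1.97p}s\,2^\gamma)=O(N^{0.9975})$ different cards. So all decks can be listed in time $2^{O(N^{0.998})}$.

Each deck gives an Ordering instance with the following $O(K)$ demands. For an interval $J$, let $\Theta(J)$ be $A'$ times the sum of the types of its positions.

1. Each single position $J$ has the bound $\Theta(J)-2^\gamma A$.
2. Each data position $i$ gives the interval $J=[i,i+1]$ with bound $\Theta(J)$.
3. Each two successive data positions $i<i'$ of one chunk give $J=[i+1,i']$ with bound $\Theta(J)$.
4. The block $J$ of each round $r$ has the bound $\Theta(J)+Y_r$.

$(\Rightarrow)$: Take a solution of the equations. Put on each data position, and on the following cancel position, the value of the corresponding chunk. Put on the filler positions the values from Claim 10. These cards form a deck and meet all demands.

$(\Leftarrow)$: Suppose that an arrangement of some deck meets all demands. By the first demands, every card has at least the type of its position. By (a), the types are then equal. Consequently, a demand with bound $\Theta(J)$ says precisely that the tags in $J$ have a non-negative sum.

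By the second demands, each data value is at least the following cancel value. By (b) they are equal. The third demands now say that the values at the data positions of a chunk are non-decreasing. By (c) they are equal, so each chunk has a well-defined value.

The tags of each block sum to zero, so the fourth demands say that the block of $r$ has payload at least $Y_r$. By (d), equality holds for every $r$. This is (2), and Claim 10 shows that all equations are satisfied.

All numbers have $O(2^p\log B)=O(N^{7/8})$ bits. Lemmas 2 and 3 complete the proof. ∎

## 3 Algorithms for Simple TGR

**Theorem 11.** *Let $k$ be the feedback edge number of the underlying graph. Simple TGR can be solved in time $2^{O(k\log k)}+|I|^{O(1)}$, and it has a kernel of size polynomial in $k$. Both statements hold for numbers encoded in binary.*

Together with Section 2 and the algorithm for trees [12], this gives our main result.

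**Corollary 12.** *Simple TGR*

- *is solvable in time $2^{O(k\log k)}+|I|^{O(1)}$ and has a polynomial kernel for the feedback edge number $k$, while no running time $2^{O(k^{1-\varepsilon})}|I|^{O(1)}$ is possible under the Satisfiability Hypothesis;*
- *is polynomial-time solvable for feedback vertex number zero and for treewidth one, and NP-hard for feedback vertex number one and for treewidth two;*
- *is NP-hard for constant pathwidth, tree-depth and vertex cover number.*

### 3.1 Preprocessing of the input

We reject unless all entries off the diagonal are positive, the entries equal to one are symmetric, and $G$ is connected. By [12] we may assume $k\ge1$.

The *core* of $G$ is obtained by repeatedly deleting vertices of degree one. The deleted edges form trees $T_x$, one rooted at each core vertex $x$. A *branch vertex* has degree at least three in the core. If the core is a cycle, we choose one of its vertices instead. The branch vertices cut the core into at most $3k$ *segments*, which are paths whose ends may coincide.

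A segment is *long* if it has at least eight inner vertices. A *junction* is a core vertex that is not an inner vertex of a long segment. A *port* is a core edge incident with a junction. There are at most $24k$ ports.

**Lemma 13.** *Let $v_0,\dots,v_{s+1}$ be a long segment. In every realization, either $(v_{i-1},v_i,v_{i+1})$ is a fastest path for all $i\in[s]$, or $(v_{i+1},v_i,v_{i-1})$ is a fastest path for all $i\in[s]$.*

*Proof.* Let $\tau_l$ and $\tau_l'$ be the forward and backward delays at $v_l$. Suppose that the first statement fails at $i$ and the second at $j$. A fastest path from $v_{i-1}$ to $v_{i+1}$ then avoids $v_i$. So it passes backwards through every inner vertex $v_l$ with $|l-i|\ge2$, and
$$\sum_{|l-i|\ge2}\tau'_l<\tau_i\le\Delta.$$
In the same way, $\sum_{|l-j|\ge2}\tau_l<\Delta$. At least $s-6\ge2$ indices occur in both sums, and each has $\tau_l+\tau_l'\ge\Delta$. This is a contradiction. ∎

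For an edge $px$ of $T_x$ at its root $x$, define
$$\operatorname{out}(p)=\min_wD(p,w)-1,\qquad \operatorname{in}(p)=\min_wD(w,p)-1,$$
where $w$ ranges over the core neighbors of $x$. Both numbers are positive.

**Lemma 14.** *In every realization, $\operatorname{out}(p)=\min_w\tau(px,xw)$, and every $w$ that minimizes $D(p,w)$ attains this minimum. Symmetrically, $\operatorname{in}(p)=\min_w\tau(wx,xp)$.*

*Proof.* A path from $p$ to $w$ begins with $p,x,w'$ for some core neighbor $w'$ of $x$. Its duration is at least $1+\tau(px,xw')$, and it is larger if $w'\neq w$. The statement follows. For $\operatorname{in}(p)$, reverse the paths. ∎

A *configuration* consists of a label for each port and a *direction* for each long segment, that is, one of the two alternatives of Lemma 13. It determines a labeling of $G$ as follows.

On a long segment, the direction and $D$ give the differences of consecutive labels. We require that they agree with the labels of the two ports of the segment. In each non-trivial tree $T_x$, fix one edge at the root. Lemma 14 gives its label relative to a fixed core edge at $x$. Paths in $T_x$ are unique, so $D$ gives the remaining labels of $T_x$ by propagation in a fixed order. Every realization arises from a configuration.

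All label differences within a tree $T_x$ are independent of the configuration. We therefore check the entries for the pairs within each $T_x$ once, and reject if one of them is wrong.

Let $x$ be a junction. Group the edges $px$ of $T_x$ by the value of $\lambda(px)+\operatorname{out}(p)$ modulo $\Delta$. The groups do not depend on the configuration. In a realization each such value is the label of a port at $x$, so we reject if there are more groups than ports at $x$. In each group choose an edge $p^*x$ with the largest $\operatorname{out}(p^*)$ as its *out-representative*. Define *in-representatives* in the same way, using $\lambda(px)-\operatorname{in}(p)$ and the largest $\operatorname{in}(p^*)$.

A configuration is *proper* if, for every junction $x$ and every port $f$ at $x$,

- $\tau(p^*x,f)\ge\operatorname{out}(p^*)$ for all out-representatives at $x$, and
- $\tau(f,p^*x)\ge\operatorname{in}(p^*)$ for all in-representatives at $x$.

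By Lemma 14, realizations arise from proper configurations. In a proper configuration, an edge $px$ with out-representative $p^*x$ satisfies
$$\tau(px,f)=\tau(p^*x,f)-\big(\operatorname{out}(p^*)-\operatorname{out}(p)\big), \tag{3}$$
because both sides are congruent modulo $\Delta$ and lie in $[\Delta]$. The symmetric identity holds for $\tau(f,px)$.

We call the ports and the representatives *marked*. There are $O(k)$ marked edges.

### 3.2 Reducing the number of constraints

Define a weighted digraph $\mathcal A$ with $O(k)$ nodes. Its nodes are the ports in both orientations, the out-representatives oriented towards their junctions, and the in-representatives oriented away from theirs. It has two kinds of arcs.

- If $e$ enters a junction, $f$ leaves that junction, and at least one of them is a port, there is an arc $(e,f)$ of weight $\tau(e,f)$.
- For each of the two traversals of a long segment, there is an arc from its first to its last edge. Its weight is the sum of the delays on the way, which depends only on the direction chosen for the segment.

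For sets $E,F$ of nodes, let $y(E,F)$ be the distance from $E$ to $F$ in $\mathcal A$.

For a long segment $S$, let $V_S$ be the set of vertices of the trees $T_x$ at its inner vertices $x$. Every vertex $u$ has one or two *exits*, which are sets of nodes.

- A junction has one exit, the set of ports leaving it.
- A vertex of $V_S$ has two exits. Each consists of one end edge of $S$, oriented towards its junction.
- Any other vertex lies in $T_x$ for a junction $x$, and its path to $x$ ends with some edge $px$. Its only exit consists of the out-representative of $px$.

*Entries* are defined symmetrically, with reversed orientations and in-representatives.

**Lemma 15.** *Let $u\neq v$ be vertices that do not lie in a common tree $T_x$ of a junction $x$. In every proper configuration,*
$$d(u,v)=\min\Big\{\ell(u,v),\ \min_{E,F}\big(y(E,F)+c(u,v,E,F)\big)\Big\},$$
*where $E$ ranges over the exits of $u$ and $F$ over the entries of $v$. The quantities $\ell$ and $c$ can be computed in polynomial time from the directions of the at most two segments $S$ with $u\in V_S$ or $v\in V_S$.*

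*Proof.* If $u$ and $v$ lie in the same set $V_S$, let $\ell(u,v)$ be the duration of the unique path between them inside $V_S$. Otherwise put $\ell(u,v)=\infty$. Every other path from $u$ to $v$ contains a junction.

Such a path begins with the unique path from $u$ up to an edge of an exit, or up to an edge represented by one. If $u$ is a junction, this part is just the first edge. It ends with the analogous part from an entry to $v$. Let $c$ be one plus the delays within these two parts, minus the correction in (3) and its symmetric counterpart where representatives are used.

In between, the path stays in the core and traverses each long segment completely or not at all. So it corresponds to a path of $\mathcal A$, and its duration is the weight of that path plus $c$. Conversely, every path of $\mathcal A$ from $E$ to $F$ gives a walk from $u$ to $v$ whose duration is its weight plus $c$. ∎

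**Lemma 16.** *In polynomial time one can either reject the instance or compute an equivalent system of $O(k^2)$ conditions on the directions and the labels of the marked edges. Each condition applies for specified values of at most two directions, and has one of the following forms:*

(i) *$\lambda(f)-\lambda(e)\equiv a\pmod\Delta$, where $0\le a<\Delta$;*

(ii) *$\tau(e,f)\ge b$ or $y(E,F)\ge b$;*

(iii) *at least one of at most four listed inequalities of form (ii) holds with equality.*

*Proof.* Conditions (i) relate the two ports of each long segment, and relate each representative to a port. Conditions (ii) express that the configuration is proper.

Group the remaining pairs $(u,v)$ by the exits of $u$ and the entries of $v$. There are $O(k^2)$ groups. Fix a group and the directions relevant to it. Lemma 15 then involves the same at most four distances $y_i$ for all pairs of the group, with constants $c_i(u,v)$. Put
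$$b_i=\max_{(u,v)}\big(D(u,v)-c_i(u,v)\big).$$
If $\ell(u,v)<D(u,v)$ for some pair, forbid these directions by a condition (iii) with an empty list. Otherwise, all pairs of the group have the right duration exactly if the following hold:

- $y_i\ge b_i$ for all $i$;
- for each pair with $\ell(u,v)>D(u,v)$, we have $y_i=b_i$ for some $i$ in the set $\{i:D(u,v)-c_i(u,v)=b_i\}$.

At most $16$ different index sets occur, so the group contributes $O(1)$ conditions. ∎

### 3.3 Solving the reduced system

Guess the directions and the order, with ties, of the marked labels in $[\Delta]$. There are $2^{O(k\log k)}$ possibilities. For a fixed guess, we express the conditions by inequalities of the form
$$\lambda(f)-\lambda(e)\ge b \tag{4}$$
over the integers.

The order is expressed by inequalities with $b=1$, and ties by pairs of inequalities with $b=0$. We add $\lambda(f)-\lambda(e)\ge1-\Delta$ for all pairs. Each delay $\tau(e,f)$ then equals $\lambda(f)-\lambda(e)$ or $\lambda(f)-\lambda(e)+\Delta$, and the guess tells us which. Likewise, each condition (i) becomes an equation, that is, two inequalities (4).

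The weight of every arc $(e,f)$ of $\mathcal A$ is now $\lambda(f)-\lambda(e)$ plus a known constant. For the arc of a long segment this follows from the equation between its ports. Weights along a path telescope. So a condition $y(E,F)\ge b$ amounts to one inequality (4) for each simple path from $E$ to $F$. There are $2^{O(k\log k)}$ such paths. Each condition (iii) asks that some inequality from a given list is tight.

Suppose that there is a solution. Join two marked edges whenever an inequality between them is tight. If this graph is disconnected, add $1$ to all labels in one component. Inequalities between different components had slack at least one, so they remain valid. Tight inequalities remain tight. Repeat this step until an inequality between two components becomes tight. This must happen, because all differences are bounded by $\Delta-1$. Continuing in this way, we reach a solution whose graph of tight inequalities is connected.

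For each ordered pair $(e,f)$, only the strongest inequality (4) can be tight. So this solution is determined, up to an additive constant, by a spanning tree on the marked edges with an orientation of each tree edge. We enumerate these $2^{O(k\log k)}$ oriented trees, compute the labels, and test the conditions of Lemma 16.

The running time is $2^{O(k\log k)}|I|^{O(1)}$. By $ab\le a^2+b^2$, this is $2^{O(k\log k)}+|I|^{O(1)}$, which proves the first part of Theorem 11.

### 3.4 A polynomial kernel

The system of Lemma 16 has size polynomial in $k$, except for the lengths of its numbers. Frank and Tardos [9] proved the following. Given $\mathbf a\in\mathbb Z^r$ and an integer $R\ge2$, one can compute in polynomial time a vector $\mathbf a'\in\mathbb Z^r$ with $\|\mathbf a'\|_\infty\le2^{4r^3}R^{r(r+2)}$ such that $\mathbf b\cdot\mathbf a$ and $\mathbf b\cdot\mathbf a'$ have the same sign for all $\mathbf b\in\mathbb Z^r$ with $\|\mathbf b\|_1<R$.

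To apply this, generalize the system by an integer $\iota\in[\Delta]$. We require that any two different marked labels are at least $\iota$ apart in both directions modulo $\Delta$. The original system has $\iota=1$. The generalized problem is in NP, as the directions and labels form a certificate. Its translation into inequalities (4) is as before, with $\iota$ and $\iota-\Delta$ in place of $1$ and $1-\Delta$.

Let $\mathbf a$ list $\iota$, $\Delta$, the weights of the long segments for both directions, and the constants in the conditions. It has $O(k^2)$ entries. The answer is yes exactly if some choice of directions, of an order, and of one tight inequality for each applicable condition (iii) gives a feasible system of difference constraints. Such a system is feasible over the integers exactly if no simple cycle of inequalities has right-hand sides with a positive sum.

Each right-hand side is a signed sum of $O(k)$ entries of $\mathbf a$, and a simple cycle has $O(k)$ inequalities. The answer therefore depends only on the signs of $\mathbf b\cdot\mathbf a$ for $\|\mathbf b\|_1=O(k^2)$. These signs also determine the side conditions $1\le\iota\le\Delta$ and $0\le a<\Delta$, and the positivity of the weights.

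Replacing $\mathbf a$ by $\mathbf a'$ thus gives an equivalent instance, of size polynomial in $k$, of a problem in NP. By Theorem 1 it reduces in polynomial time to an instance of Simple TGR, whose size is again polynomial in $k$. This completes the proof of Theorem 11. ∎

## 4 Conclusion

We have located the exact point at which Simple TGR becomes NP-hard in terms of the feedback vertex number and the treewidth. For the feedback edge number $k$, the problem has a polynomial kernel, and under the Satisfiability Hypothesis the best exponent in the running time is $k^{1\pm o(1)}$.

**Further running times.** We leave open whether the exponent $k\log k$ can be lowered. By Corollary 8, any asymptotic improvement would itself be a subexponential algorithm for 3-SAT. We do not know a reduction in the opposite direction, so the algorithms announced in [4, 16] do not directly give such an improvement. Theorem 7 also uses a superpolynomial period. It would be interesting to know whether time $2^{O(k)}n^{O(1)}$ is possible when $\Delta$ is polynomial in $k$.

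**Further parameterizations.** Our results do not decide the complexity for vertex cover numbers two to six. All our reductions use an unbounded period, so they also do not address the question from [12] about the treewidth combined with $\Delta$.
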